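\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\angle}{\measuredangle}

\begin{document}

\title[Log-integrability of Oseledets angles]{A necessary and sufficient condition for the log-integrability of Oseledets angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

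\begin{abstract}
We characterize the probability measures on $\GL_d(\R)$ with finite first moment whose i.i.d.\ products have log-integrable angles between Oseledets spaces. The dimension is arbitrary and no irreducibility is assumed. The condition is that the logarithms of at most $d-1$ explicit ratios of operator norms be square-integrable. In particular, a finite second moment suffices, as Bochi and Lessa proved for $d=2$. The criterion extends to the $p$-th moments of the logarithms of the angles when the measure has a finite moment of order $(p+1)/2$, and this order is optimal for every $p>1$. For general measurable cocycles, we extend to all dimensions the description of the possible distributions of the Oseledets splitting.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Angles in the Oseledets splitting}

Consider an ergodic automorphism $T$ of a probability space $(\Omega,\mu)$ and a measurable map $F\colon\Omega\to\GL_d(\R)$. They generate a cocycle $(F^{(n)})_{n\in\Z}$, with $F^{(n)}(\omega)=F(T^{n-1}\omega)\cdots F(\omega)$ for $n>0$. We measure the size of a matrix by
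\[
N(g)\coloneqq\log\max\big(\|g\|,\|g^{-1}\|\big).
\]
When $N\circ F$ is integrable, the Oseledets theorem \cite{Os,Viana} provides Lyapunov exponents $\chi_1>\dots>\chi_r$ and, almost everywhere, an invariant splitting
\[
\R^d=\E_1(\omega)\oplus\dots\oplus\E_r(\omega)
\]
such that $\frac1n\log\|F^{(n)}(\omega)v\|\to\chi_i$ as $n\to\pm\infty$, uniformly over the unit vectors $v\in\E_i(\omega)$. We always suppose that $r\ge2$.

The angle between two subspaces is the least angle between a nonzero vector of the first and a nonzero vector of the second. An \emph{Oseledets angle} is a function
\[
\theta=\angle\Big(\bigoplus_{i\in I}\E_i,\ \bigoplus_{i\in I'}\E_i\Big),
\]
where $I$ and $I'$ are disjoint and nonempty. It is part of the Oseledets theorem that these functions are \emph{tempered}: $\frac1n\log\sin\theta(T^n\omega)\to0$ almost everywhere. Bochi and Lessa \cite{BL} asked whether they have the stronger property of being \emph{log-integrable}, meaning that $\log\sin\theta\in L^1(\mu)$.

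For products of i.i.d.\ matrices in dimension $2$, they proved that a finite second moment implies log-integrability and that a finite first moment does not. They expected similar statements in higher dimension. Our main result decides the question for every i.i.d.\ product with finite first moment, in every dimension.

\subsection{The criterion for products of random i.i.d.\ matrices}\label{ss.criterion}

Let $\nu$ be a Borel probability measure on $\GL_d(\R)$. It has a \emph{finite moment of order $q$} if $N\in L^q(\nu)$. We assume throughout that the first moment is finite. Take $\Omega=\GL_d(\R)^{\Z}$ with the measure $\mu=\nu^{\otimes\Z}$, the shift $T=\sigma$, and the coordinate functions $g_n$. Let $F=g_0$, and write $G_n\coloneqq g_{n-1}\cdots g_0$.

For $1\le i<r$, the \emph{fast space} $\E_{\le i}\coloneqq\E_1\oplus\dots\oplus\E_i$ and the \emph{slow space} $\E_{>i}\coloneqq\E_{i+1}\oplus\dots\oplus\E_r$ are complementary. Put $k_i\coloneqq\dim\E_{\le i}$. The matrices act on
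\[
V_i\coloneqq{\textstyle\bigwedge^{k_i}}\R^d
\]
with a simple top Lyapunov exponent. Call a subspace \emph{invariant} if every element of $\supp\nu$ preserves it. Two invariant subspaces of $V_i$ are singled out in the work of Furstenberg--Kifer \cite{FK} and Aoun--Guivarc'h \cite{AG} (see Lemma~\ref{l.structure}):
\begin{itemize}
\item $W_i$, the smallest one whose top exponent equals that of $V_i$;
\item $L_i$, the largest one whose top exponent is less than that of $V_i$.
\end{itemize}
Here the zero subspace has top exponent $-\infty$. Let $U_i\coloneqq W_i/(W_i\cap L_i)$. Writing $\|g\|_M$ for the Euclidean operator norm of the map induced by $g$ on a subquotient $M$, we define
\begin{equation}\label{e.Delta}
\Delta_i(g)\coloneqq\log\frac{\max\big(\|g\|_{W_i},\,\|g\|_{V_i/L_i}\big)}{\|g\|_{U_i}}\,.
\end{equation}
Note that $0\le\Delta_i\le 2dN$.

\begin{theorem}\label{t.main}
Let $\nu$ be a probability measure on $\GL_d(\R)$ with finite first moment. The following are equivalent:
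\begin{enumerate}
\item\label{i.pairs} $\angle(\E_i,\E_j)$ is log-integrable for all $i\neq j$;
\item\label{i.sums} all Oseledets angles are log-integrable;
\item\label{i.Delta} $\int\Delta_i^2\,d\nu<\infty$ for $i=1,\dots,r-1$.
\end{enumerate}
\end{theorem}

Condition \eqref{i.Delta} can be read off from a block decomposition. In a basis of $V_i$ adapted to $W_i\cap L_i\subseteq W_i\subseteq W_i+L_i\subseteq V_i$, with the third group of vectors taken in $L_i$, the matrices have the form
\[
\begin{pmatrix}a&b&*&*\\0&u&0&b'\\0&0&*&*\\0&0&0&a'\end{pmatrix},
\quad\text{and}\quad
\Delta_i=\log^+\frac{\max(\|a\|,\|b\|,\|a'\|,\|b'\|)}{\|u\|}+O(1).
\]
Any block other than $u$ may be absent. So a second moment is required of four blocks only, and only relative to $u$.

Some special cases were known. If the action on $V_i$ is strongly irreducible, then $\Delta_i=0$. In that case the log-integrability of $\angle(\E_{\le i},\E_{>i})$ follows from Benoist--Quint \cite[Proposition~4.5]{BQ} under a second moment, and from P\'eneau \cite{P1} under a first moment. If $d=2$ and there is exactly one invariant line, the cotangent of the angle is the absolute value of a scalar perpetuity, and the criterion reduces to a theorem of Alsmeyer and Iksanov \cite[Theorem~1.2]{AI}. The counterexample of \cite{BL} is of this kind. For general reducible products, the regularity estimates that we know of assume an exponential moment \cite{AG}; see also \cite{BM}.

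\subsection{Tails and higher moments}

The function $\Delta_i$ controls the distribution of
\[
\Theta_i\coloneqq-\log\sin\angle(\E_{\le i},\E_{>i}),
\]
separately for each $i$.

\begin{theorem}\label{t.tails}
Let $\nu$ be a probability measure on $\GL_d(\R)$ with finite first moment. Let $1\le i<r$ and $p>0$.
\begin{enumerate}
\item\label{i.lower} There is $C>0$ such that, for all $t\ge C$,
\[
\mu[\Theta_i>t]\ge\frac1C\int_{[\Delta_i>Ct]}\Delta_i\,d\nu .
\]
In particular, $\Theta_i\in L^p(\mu)$ implies $\Delta_i\in L^{p+1}(\nu)$.
\item\label{i.upper} If $\nu$ has a finite moment of order $(p+1)/2$, then there is $C>0$ such that, for all $t>0$,
\[
\int\min(\Theta_i,t)^p\,d\mu\le C+C\int\Delta_i\min(\Delta_i,t)^p\,d\nu .
\]
In particular, $\Delta_i\in L^{p+1}(\nu)$ then implies $\Theta_i\in L^p(\mu)$.
\end{enumerate}
\end{theorem}

For instance, suppose that $\nu[\Delta_i>t]\asymp t^{-\alpha}$ as $t\to\infty$, where $\alpha>1$, and that $\nu$ has a finite moment of some order $q>\alpha/2$. Taking $p=2q-1$, we obtain $\mu[\Theta_i>t]\asymp t^{1-\alpha}$.

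Under the moment hypothesis of part \eqref{i.upper}, we will also prove Theorem~\ref{t.main} with $L^p$ and $L^{p+1}$ in place of $L^1$ and $L^2$. This hypothesis is automatic for $p\le1$. For larger $p$, its order cannot be lowered:

\begin{theorem}\label{t.sharp}
For every $p>1$ there is a probability measure on $\GL_3(\R)$, with finite moments of all orders less than $(p+1)/2$, such that $\Delta_1$ is bounded on its support and $\Theta_1\notin L^p(\mu)$.
\end{theorem}

The following consequences do not mention the functions $\Delta_i$. We call $\nu$ \emph{completely reducible} if every invariant subspace of $\R^d$ has an invariant complement.

\begin{corollary}\label{c.moments}
Suppose that $\nu$ has a finite moment of order $q\ge1$, and let $\theta$ be an Oseledets angle.
\begin{enumerate}
\item\label{i.general} If $q>1$, then $\log\sin\theta\in L^{q-1}(\mu)$. Thus a finite second moment implies log-integrability in every dimension.
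\item\label{i.reductive} If $\nu$ is completely reducible, then $\log\sin\theta\in L^{2q}(\mu)$.
\end{enumerate}
\end{corollary}

\subsection{Flexibility in every dimension}

Without independence, no integrability condition on the matrices constrains the splitting. This was shown in \cite{BL} for $d=2$, together with a version for bounded cocycles. The tower constructions of that paper, combined with a lifting argument, give the general case.

Fix positive integers $d_1,\dots,d_r$ with sum $d$, and let $\mathsf X$ be the space of ordered splittings of $\R^d$ into subspaces of these dimensions. We call $S\subseteq\mathsf X$ \emph{coarsely connected} if there is $b>0$ such that any two points of $S$ are joined by a finite chain $z_1,\dots,z_n$ in $S$ with $z_{j+1}=q_jz_j$, where $q_j\in\GL_d(\R)$ and $N(q_j)\le b$.

\begin{theorem}\label{t.flexible}
Fix an ergodic automorphism $T$ of a non-atomic Lebesgue space $(\Omega,\mu)$, numbers $\chi_1>\dots>\chi_r$, a Borel probability measure $\eta$ on $\mathsf X$, and a continuous increasing function $\phi$ on $[0,\infty)$ with $\phi(s)\ge s$. There is a measurable $F\colon\Omega\to\GL_d(\R)$, with $\phi(N\circ F)$ integrable, whose Lyapunov exponents are the $\chi_i$ and whose Oseledets splitting has distribution $\eta$. It can be chosen with $N\circ F$ bounded if and only if $\supp\eta$ is coarsely connected.
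\end{theorem}

Three lines in $\R^3$ can be nearly coplanar while remaining far from each other. So Theorem~\ref{t.flexible} shows that the implication \eqref{i.pairs}$\Rightarrow$\eqref{i.sums} of Theorem~\ref{t.main} fails for general cocycles, even bounded ones.

\subsection{Organization of the paper}

Theorems~\ref{t.tails} and~\ref{t.sharp} are proved in Section~\ref{s.fastslow}. Section~\ref{s.pairs} deals with the angles between individual Oseledets spaces and completes the proofs of Theorem~\ref{t.main} and Corollary~\ref{c.moments}. Theorem~\ref{t.flexible} is proved in Section~\ref{s.flexible}, which can be read on its own. Section~\ref{s.comments} discusses what is left open.

\section{The angle between the fast and the slow space}\label{s.fastslow}

\subsection{Preparations}

We fix $i$ and drop it from the notation $k_i$, $V_i$, $W_i$, $L_i$, $U_i$, $\Delta_i$, $\Theta_i$. Expectation with respect to $\mu$ is denoted by $\Ex$. The \emph{past} is $(g_n)_{n<0}$ and the \emph{future} is $(g_n)_{n\ge0}$. For a linear form $\ell$, we write $\ell g\coloneqq\ell\circ g$.

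Until Subsection~\ref{ss.proofs}, the matrices act on $V$, and $N$ is computed in $V$. The new $N$ is at most $k$ times the old one, so moment hypotheses are preserved. In every invariant subquotient of $V$ we have $e^{-N(g)}\|v\|\le\|gv\|\le e^{N(g)}\|v\|$.

Let $\lambda$ be the top exponent of $V$. Let $x(\omega)$ be a unit vector in the corresponding Oseledets line $\bigwedge^k\E_{\le i}(\omega)$. Let $f(\omega)\in V^*$ be a unit form whose kernel is the sum of the other Oseledets spaces of $V$. The line is determined by growth rates in negative time, and the kernel by growth rates in positive time. So we may take $x$ to depend only on the past, and $f$ only on the future.

The projection $Q$ onto $\E_{\le i}$ along $\E_{>i}$ has norm $e^{\Theta}$, and its $k$ nonzero singular values are at least $1$. Moreover, $\bigwedge^kQ$ is the map $v\mapsto f(v)x/f(x)$. Hence
\begin{equation}\label{e.exterior}
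\Theta\le-\log|f(x)|\le k\Theta .
\end{equation}

Apart from \eqref{e.exterior}, we will only use that $(g_n)$ is an i.i.d.\ sequence in $\GL(V)$ with finite first moment and simple top exponent. Our statements therefore apply also to the \emph{dual sequence} $(g_{-n-1}^{\top})_{n\in\Z}$, acting on $V^*$. It has the same exponents and the dual splitting, so the roles of $x$ and $f$ are exchanged.

The next lemma is contained in \cite{FK,AG}. We include a proof, based on Furstenberg's maximal mass argument.

\begin{lemma}[Non-degeneracy]\label{l.structure}
The subspaces $W$ and $L$ exist, and their counterparts for the dual sequence are $L^\perp$ and $W^\perp$, respectively. Almost surely, $x\in W$ and $f\in L^\perp$. A given proper subspace of $W$ contains $x$ with probability zero, and a given proper subspace of $L^\perp$ contains $f$ with probability zero.
\end{lemma}

\begin{proof}
The Oseledets spaces of an invariant subspace $M$ are its nonzero intersections with those of $V$. So either $M$ has top exponent $\lambda$ and $x\in M$ a.s., or it has a smaller top exponent and $M\subseteq\ker f$ a.s. The first class of subspaces is closed under intersections and the second under sums. Taking annihilators exchanges the two classes. This proves the first two sentences. By duality, it remains to prove the assertion about $x$.

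Write $\xi(M)\coloneqq\mu[x\in M]$, and let $m$ be the least dimension of a subspace with $\xi(M)>0$. Distinct $m$-dimensional subspaces have $\xi$-null intersection. So $\xi$ attains a maximum among them, on a finite family $M_1,\dots,M_s$. Since $\xi(M)=\int\xi(g^{-1}M)\,d\nu(g)$, almost every $g$ permutes this family.

Suppose that $s\ge2$. As $x$ and $f$ are independent and $f(x)\ne0$, almost surely no $M_j$ is contained in $\ker f$. Thus $M_j$ contains a vector $x+v$ with $v\in\ker f$. Since $\|G_nv\|/\|G_nx\|\to0$, we get $\dist(x\circ\sigma^n,G_nM_j)\to0$. Therefore
\[
\min_{j\neq l}\big[\dist(x\circ\sigma^n,M_j)+\dist(x\circ\sigma^n,M_l)\big]\to0\quad\text{a.s.}
\]
The distribution of the left side does not depend on $n$. So $x$ almost surely lies in some $M_j\cap M_l$ with $j\neq l$, contradicting the choice of $m$.

Hence $s=1$, and $M_1$ is an invariant subspace of the first class. It contains $W$, and so $m\ge\dim W$.
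\end{proof}

Put $W_0\coloneqq W\cap L$. The exponents of $W$, with multiplicity, are those of $W_0$ together with those of $U=W/W_0$. So $\lambda$ is the top exponent of $U$, and it is simple. Let $\bar x\in U$ be the class of $x$, and let $\bar f\in U^*$ be the form induced by $f$. For a nonzero form $\ell$ and a nonzero vector $v$, let
\[
D(\ell,v)\coloneqq\log\frac{\|\ell\|\,\|v\|}{|\ell(v)|}\in[0,\infty].
\]
Lemma~\ref{l.structure} and the compactness of unit spheres give, as $s\to\infty$,
\begin{equation}\label{e.uniform}
\mu[D(\ell',x)>s]\to0,\qquad \mu[D(\ell,\bar x)>s]\to0,\qquad \mu[D(\bar f,v)>s]\to0,
\end{equation}
uniformly over nonzero $\ell'\in W^*$, $\ell\in U^*$ and $v\in U$.

Since $f(x)=\bar f(\bar x)$, we have a decomposition into three nonnegative terms:
\begin{equation}\label{e.three}
-\log|f(x)|=h+\kappa+h^*,
\end{equation}
where
\[
h\coloneqq-\log\|\bar x\|,\qquad\kappa\coloneqq D(\bar f,\bar x),\qquad h^*\coloneqq-\log\|\bar f\|.
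\]
The term $h=-\log\dist(x,W_0)$ depends only on the past, and $h^*$ only on the future. By invariance of the Oseledets splitting,
\begin{equation}\label{e.steps}
|h\circ\sigma-h|\le2N(g_0),\qquad|\kappa\circ\sigma-\kappa|\le2N(g_0).
\end{equation}

We will compare $h$ with the function
\[
J(g)\coloneqq\log\frac{\|g\|_W}{\|g\|_U}\in[0,2N(g)].
\]
Let $\check h$ and $\check J$ be the counterparts of $h$ and $J$ for the dual sequence, where $\check J$ is viewed as a function of $g$. Restriction to $W$ is an equivariant isomorphism from $L^\perp/(L^\perp\cap W^\perp)$ onto $U^*$, and $\|g^\top\|_{L^\perp}=\|g\|_{V/L}$. Since any two norms on $U^*$ are equivalent,
\begin{equation}\label{e.dual}
h^*=\check h+O(1),\qquad\Delta=\max(J,\check J)+O(1),
\end{equation}
with deterministic bounds on the errors. So it is enough to study $\kappa$ and $h$.

\subsection{The irreducible quotient}\label{ss.quotient}

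In this subsection, vectors, forms and operator norms are those of $U$. We will estimate $\kappa$ and the function
\[
A\coloneqq\log\frac{\|g_0\|\,\|\bar x\|}{\|g_0\bar x\|}\ge0 .
\]

\begin{proposition}[Doubling of moments]\label{p.double}
If $\nu$ has a finite moment of order $q\ge1$, then $\kappa$ and $A$ belong to $L^{2q}(\mu)$.
\end{proposition}

The doubling of the exponent is a known phenomenon. Choi \cite{Choi} proved it for random walks with contracting elements, by multiplying a forward and a backward bound as we do below. P\'eneau \cite{P2} proved it for the cancellation of norms in strongly irreducible proximal products. Both use Gou\"ezel's pivoting technique \cite{Gou}. We give a direct proof, in which the counting argument of Lemma~\ref{l.count} takes the place of pivoting.

\begin{lemma}\label{l.tight}
For every $\epsilon>0$ there is $\delta\in(0,1)$ such that, for all $m\ge1$ and all unit $v\in U$ and $\ell\in U^*$,
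\[
\mu\big[\|G_mv\|<\delta\|G_m\|\big]\le\epsilon
\quad\text{and}\quad
\mu\big[\|\ell G_m\|<\delta\|G_m\|\big]\le\epsilon .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the normalization of $\bar f\circ\sigma^m$. It is independent of $G_m$, and $\phi G_m$ is proportional to $\bar f$. Choose, as a measurable function of $G_m$, a unit vector $v_m$ such that $\|G_m\|v_m$ is the image under $G_m$ of a unit vector. Then
\begin{equation}\label{e.compare}
\|G_mv\|\ge|\phi(G_mv)|=e^{-D(\bar f,v)}\|\phi G_m\|\ge e^{-D(\bar f,v)-D(\phi,v_m)}\|G_m\| .
\end{equation}
The first inequality of the lemma now follows from \eqref{e.uniform}. The second is proved in the same way, starting from $\|\ell G_m\|\ge|\ell(G_m\bar x)|/\|\bar x\|$.
\end{proof}

\begin{lemma}[Transversality at some time]\label{l.count}
There are $R,\beta>0$ with the following property. For all $n\ge0$ and all nonzero $\ell\in U^*$ and $v\in U$, the probability that
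\begin{equation}\label{e.never}
D(\ell g_{n-1}\cdots g_j,\ g_{j-1}\cdots g_0v)>R\quad\text{for every }j=0,\dots,n
\end{equation}
is at most $4e^{-\beta n}$.
\end{lemma}

\begin{proof}
If $\dim U=1$, then $D=0$. Otherwise, take $\delta$ from Lemma~\ref{l.tight} for $\epsilon=1/32$, and let $R\coloneqq\log(2/\delta^2)$. Denote the second singular value by $\mathbf s_2$. Since the top exponent of $U$ is simple, we can fix $m$ such that
\[
\mu\big[\mathbf s_2(G_m)>\tfrac18\delta^2\|G_m\|\big]\le\tfrac1{32}.
\]
For $1\le j\le K\coloneqq\lfloor n/m\rfloor$, put
\[
\gamma_j\coloneqq g_{jm-1}\cdots g_{(j-1)m},\qquad v_j\coloneqq G_{(j-1)m}v,\qquad\ell_j\coloneqq\ell g_{n-1}\cdots g_{jm}.
\]
Call $j$ \emph{right-good} if $\|\gamma_jv_j\|\ge\delta\|\gamma_j\|\|v_j\|$. Call it \emph{left-good} if $\|\ell_j\gamma_j\|\ge\delta\|\ell_j\|\|\gamma_j\|$ and $\mathbf s_2(\gamma_j)\le\frac18\delta^2\|\gamma_j\|$.

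Suppose that $j$ is good on both sides, and rescale $\ell_j$, $\gamma_j$, $v_j$ to have norm $1$. There is a rank one map $\gamma'$ of norm $1$ with $\|\gamma_j-\gamma'\|\le\delta^2/8$. Since $|\ell_j(\gamma'v_j)|=\|\ell_j\gamma'\|\,\|\gamma'v_j\|$, we obtain
\[
|\ell_j(\gamma_jv_j)|\ge(\delta-\delta^2/8)^2-\delta^2/8\ge\delta^2/2 .
\]
So $D(\ell_j\gamma_j,v_j)\le R$, and \eqref{e.never} fails. Consequently, \eqref{e.never} implies that at least $K/2$ indices are not right-good, or that at least $K/2$ indices are not left-good.

Given the matrices that come before the block $\gamma_j$ in time, the index $j$ fails to be right-good with probability at most $1/16$. By successive conditioning, all the indices of a prescribed set $I$ fail with probability at most $16^{-|I|}$. Conditioning in the reverse order gives the same bound for the failure to be left-good. Summing over the sets with $|I|\ge K/2$, we bound the probability of \eqref{e.never} by
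\[
2\cdot2^K\cdot16^{-K/2}=2^{1-K}\le4\cdot2^{-n/m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.double}]
For integers $a\le b$, let $\mathcal E_{a,b}$ be the event that $\kappa\circ\sigma^n>R$ for all $n\in[a,b]$. The matrices $g_n$ with $n\notin[a,b-1]$ determine $\bar x\circ\sigma^a$ and $\bar f\circ\sigma^b$. Applying Lemma~\ref{l.count} to this vector and this form, we get
\begin{equation}\label{e.conditional}
\mu\big(\mathcal E_{a,b}\bigm|g_n,\ n\notin[a,b-1]\big)\le4e^{-\beta(b-a)} .
\end{equation}
In particular, the sequence $\kappa\circ\sigma^n$ almost surely visits $[0,R]$ in both directions of time. Summing \eqref{e.steps} up to the first visit in each direction gives
\[
(\kappa-R)^+\le2\sum_{b\ge0}N(g_b)\one_{\mathcal E_{0,b}},\qquad
(\kappa-R)^+\le2\sum_{a\le0}N(g_{a-1})\one_{\mathcal E_{a,0}} .
\]
We multiply these inequalities and use Minkowski's inequality and \eqref{e.conditional}:
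\begin{align*}
\big\|(\kappa-R)^+\big\|_{L^{2q}}^2
&\le4\sum_{a\le0\le b}\big\|N(g_{a-1})N(g_b)\one_{\mathcal E_{a,b}}\big\|_{L^q}\\
&\le4\|N\|_{L^q(\nu)}^2\sum_{a\le0\le b}\big(4e^{-\beta(b-a)}\big)^{1/q}<\infty .
\end{align*}

Next, \eqref{e.compare} with $m=1$ and $v=\bar x/\|\bar x\|$ gives $A\le\kappa+D(\bar f\circ\sigma,v_1)$, where $v_1$ is a function of $g_0$. By \eqref{e.uniform}, there is a constant $s$ such that, given $(g_n)_{n\le0}$, the last term is at most $s$ with probability at least $1/2$. As $A$ is a function of $(g_n)_{n\le0}$, it follows that $\mu[A>t+s]\le2\mu[\kappa>t]$ for all $t$. So $A\in L^{2q}(\mu)$.
\end{proof}

\subsection{The distance to the invariant subspace $W_0$}

We will see that $h\circ\sigma^n$ behaves like a reflected random walk with negative drift, whose upward jumps are governed by $J$. The lower bound comes from a single large jump in the past.

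\begin{proposition}\label{p.lower}
There is $c>0$ such that, for all sufficiently large $s$,
\[
\mu[h>s]\ge c\int_{[J>4s]}J\,d\nu .
\]
In particular, for every $p>0$, if $h\in L^p(\mu)$ then $J\in L^{p+1}(\nu)$.
\end{proposition}

\begin{proof}
For each $g\in\supp\nu$ there is a unit form $\ell'$ on $W$ with $\|gv\|\ge\|g\|_W|\ell'(v)|$ for all $v\in W$. So \eqref{e.uniform} provides $\delta\in(0,1)$ such that
\[
\mu\big[\|gx\|\ge\delta\|g\|_W\big]\ge\tfrac12\quad\text{for all }g\in\supp\nu .
\]
Since $\|\bar x\|\le1$, the inequality $\|g_0x\|\ge\delta\|g_0\|_W$ implies
\begin{equation}\label{e.jump}
h\circ\sigma=\log\frac{\|g_0x\|}{\|g_0\bar x\|}\ge J(g_0)+\log\delta .
\end{equation}

Let $b\coloneqq1+4\int N\,d\nu$. For $n\ge0$, let $\mathcal A_n$ be the event defined by the three conditions
\begin{gather*}
J(g_{-n-1})>s+bn-\log\delta,\\
\|g_{-n-1}\,x(\sigma^{-n-1}\omega)\|\ge\delta\|g_{-n-1}\|_W,\qquad
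2\sum_{j=1}^nN(g_{-j})\le bn .
\end{gather*}
By \eqref{e.jump} and \eqref{e.steps}, we have $h>s$ on $\mathcal A_n$. Let $a_n$ be the probability of the first condition. Independence and Markov's inequality give $\mu(\mathcal A_n)\ge a_n/4$, while $\mu(\mathcal A_n\cap\mathcal A_{n'})\le a_na_{n'}$ for $n\ne n'$. Since $J$ is integrable, $S\coloneqq\sum_na_n$ tends to $0$ as $s\to\infty$. For large $s$, Bonferroni's inequality therefore yields
\[
\mu[h>s]\ge\frac S4-\frac{S^2}2\ge\frac S8\ge\frac1{8b}\int(J-s+\log\delta)^+\,d\nu\ge\frac1{16b}\int_{[J>4s]}J\,d\nu .
\]
The last assertion follows by integrating against $s^{p-1}\,ds$.
\end{proof}

For the upper bound, fix $p>0$. Given $0<t<\infty$, we write
\[
w(s)\coloneqq\min(s^+,t)^p .
\]
This function is nondecreasing, and $w(cs)\le c^pw(s)$ for $c\ge1$. No constant below depends on $t$.

We need a version, with dependent increments, of the moment bound of Kiefer and Wolfowitz \cite{KW} for reflected random walks. The proof is a Lyapunov function argument.

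\begin{lemma}[Negative drift]\label{l.drift}
Let $T$ be an ergodic automorphism of a probability space, and let $\mathcal F$ be a sub-$\sigma$-algebra. Let $Z\ge0$ be finite and $\mathcal F$-measurable, and let $M$ be integrable and independent of $\mathcal F$. Suppose that a random variable $Y$ satisfies
\[
Z\circ T\le(Z+Y)^+,\qquad\Ex[Y\mid\mathcal F]\le-1,\qquad|Y|\le M .
\]
Then $\Ex\,w(Z)\le C\,\Ex\big[|Y|\,w(|Y|)\big]$, where $C$ depends only on $p$ and $\Ex M$.
\end{lemma}

\begin{proof}
The function $\Phi(s)\coloneqq\int_0^sw$ is nonnegative, nondecreasing and convex, and $\Phi(s^+)=\Phi(s)$. Hence
\[
\Phi(Z\circ T)-\Phi(Z)\le Yw(Z+Y).
\]
The right side is integrable. If its mean were negative, the ergodic theorem would give $\Phi(Z\circ T^n)\to-\infty$, which is impossible. Therefore
\begin{equation}\label{e.balance}
0\le\Ex[Yw(Z+Y)]\le-\Ex\,w(Z)+\Ex\big[|Y|\,|w(Z+Y)-w(Z)|\big].
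\end{equation}

Let $0<\delta<1$. If $|Y|\le\delta Z$, then $w(Z+Y)$ lies between $(1-\delta)^pw(Z)$ and $(1+\delta)^pw(Z)$. Otherwise, both $w(Z)$ and $w(Z+Y)$ are at most $(1+1/\delta)^pw(|Y|)$. So for every $\epsilon>0$ there is $C_\epsilon$, depending only on $p$ and $\epsilon$, such that
\[
|w(Z+Y)-w(Z)|\le\epsilon w(Z)+C_\epsilon w(|Y|).
\]
Insert this in \eqref{e.balance}, use $\Ex[|Y|w(Z)]\le\Ex M\cdot\Ex\,w(Z)<\infty$, and choose $\epsilon=1/(2\Ex M)$.
\end{proof}

\begin{proposition}\label{p.upper}
If $\nu$ has a finite moment of order $(p+1)/2$, then
\[
\Ex\,w(h)\le C+C\int J\,w(J)\,d\nu .
\]
\end{proposition}

\begin{proof}
If $W_0=0$, then $h=0$. Otherwise, let $y\coloneqq\bar x/\|\bar x\|\in U$ and, for an integer $m$ to be chosen,
\[
Y_0\coloneqq\log\frac{\|G_m\|_{W_0}}{\|G_my\|},\qquad B\coloneqq\log\frac{\|G_m\|_W}{\|G_my\|}.
\]
Both $B$ and $B-Y_0$ lie in $[0,2N(G_m)]$. The vector $x$ is the sum of a vector of $W_0$ of norm at most $1$ and a vector of $W$ of norm $e^{-h}$. Hence
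\begin{equation}\label{e.recursion}
e^{h\circ\sigma^m}=\frac{\|G_mx\|}{e^{-h}\|G_my\|}\le e^{h+Y_0}+e^B .
\end{equation}

By Lemma~\ref{l.tight}, the variables $\frac1m\log(\|G_m\|_U/\|G_mv\|)$ tend to $0$ in probability, uniformly over unit vectors $v\in U$. They are nonnegative and dominated by the uniformly integrable sequence $\frac2m\sum_{j=0}^{m-1}N(g_j)$. So their expectations tend to $0$ uniformly in $v$. On the other hand, $\frac1m\Ex\log(\|G_m\|_{W_0}/\|G_m\|_U)$ has a negative limit, because the top exponent of $W_0$ is less than $\lambda$. Let $\mathcal F$ be generated by the past. Since $y$ is $\mathcal F$-measurable and $G_m$ is independent of $\mathcal F$, we can fix $m$ such that $\Ex[Y_0\mid\mathcal F]\le-3$.

Next fix $a>0$ with $\Ex(2N(G_m)-a)^+\le1$, and set
\[
Z\coloneqq(h-a)^+,\qquad Y\coloneqq\log2+\max(Y_0,B-a).
\]
By \eqref{e.recursion}, $h\circ\sigma^m\le\max(h,a)+Y$, and so $Z\circ\sigma^m\le(Z+Y)^+$. The inequality $Y\le\log2+Y_0+(2N(G_m)-a)^+$ gives $\Ex[Y\mid\mathcal F]\le-1$. Finally,
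\[
|Y|\le B+a+1\le2N(G_m)+a+1 .
\]
Thus Lemma~\ref{l.drift} applies with $T=\sigma^m$.

By submultiplicativity of $\|\cdot\|_W$,
\[
B\le\sum_{j=0}^{m-1}\log\frac{\|g_j\|_W}{\|g_j(y\circ\sigma^j)\|}=\sum_{j=0}^{m-1}\big(J(g_j)+A\circ\sigma^j\big).
\]
Bounding a sum by a multiple of its largest term, and using $w(cs)\le c^pw(s)$ and $sw(s)\le s^{p+1}$, we conclude that
\[
\Ex\,w(Z)\le C\,\Ex\big[|Y|w(|Y|)\big]\le C'\Big(1+\int Jw(J)\,d\nu+\Ex A^{p+1}\Big).
\]
The last term is finite by Proposition~\ref{p.double} with $q=\max(1,(p+1)/2)$. Since $w(h)\le2^p(w(Z)+a^p)$, the proof is complete.
\end{proof}

\subsection{Proofs of the estimates and of their sharpness}\label{ss.proofs}

\begin{proof}[Proof of Theorem~\ref{t.tails}]
By \eqref{e.exterior}, \eqref{e.three} and \eqref{e.dual}, we have $\max(h,\check h)\le k\Theta+O(1)$. Apply Proposition~\ref{p.lower} to the sequence and to its dual, with $s=2kt$. Writing $J'\coloneqq\max(J,\check J)=\Delta+O(1)$, we get for large $t$
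\[
\mu[\Theta>t]\ge\frac{\mu[h>s]+\mu[\check h>s]}2\ge\frac c2\int_{[J'>8kt]}J'\,d\nu\ge\frac c4\int_{[\Delta>16kt]}\Delta\,d\nu .
\]
This is the inequality in part \eqref{i.lower}. Its consequence follows by integrating against $t^{p-1}\,dt$.

For part \eqref{i.upper}, we use $\Theta\le h+\check h+\kappa+O(1)$. Proposition~\ref{p.double} gives $\kappa\in L^p(\mu)$. Proposition~\ref{p.upper} and \eqref{e.dual} bound both $\Ex\,w(h)$ and $\Ex\,w(\check h)$ by $C+C\int\Delta\,w(\Delta)\,d\nu$. This proves the inequality, and its consequence follows by letting $t\to\infty$.
\end{proof}

In the next example, two large consecutive factors cancel on $U$ but not on $W_0$.

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
Let $\psi\ge1$ be a random variable that exceeds each $s\ge1$ with probability $s^{-(p+1)/2}$. By an independent uniform choice, let $u$ be either $\operatorname{diag}(e^\psi,e^{-\psi})$, or its inverse, or the rotation by one radian. Let $b$ be an independent row vector, uniformly distributed in the unit disc. Fix $\epsilon\in(0,1)$ with $\log\epsilon+\Ex\log\|u\|<0$, and let $\nu$ be the distribution of
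\[
g=\begin{pmatrix}\epsilon\|u\|&b\\0&u\end{pmatrix}\in\GL_3(\R).
\]
We have $\|g\|\le2\|u\|$ and $\|g^{-1}\|\le\|g\|^2/\det g\le4\|u\|/\epsilon$. So $\nu$ has the required moments.

The matrices $u$ generate a noncompact, strongly irreducible subgroup of $\mathrm{SL}_2(\R)$. By Furstenberg's theorem \cite{Fur}, their exponents are $\pm\lambda$ with $\lambda>0$. The remaining exponent of $\nu$, carried by the first axis $\R e_1$, is negative. So $k_1=1$, and $L_1=\R e_1$ because the quotient by this axis is irreducible.

The subspace $W_1$ maps onto that quotient. If it were a plane, it would be the graph of a form $\ell$ on $\R^2$ with $\ell u=\epsilon\|u\|\ell+b$ almost surely. This is impossible, since $b$ is not a function of $u$. Hence $W_1=\R^3$, and $\Delta_1(g)=\log(\|g\|/\|u\|)\le\log2$.

The Oseledets splitting of $\nu*\nu$ has the same distribution as that of $\nu$. By Lemma~\ref{l.structure}, the two measures have the same subspaces $W_1$ and $L_1$. Let $g$ and $g'$ be independent samples of $\nu$. On an event of probability $1/9$, independent of $(\psi,\psi')$, their lower blocks are $\operatorname{diag}(e^\psi,e^{-\psi})$ and $\operatorname{diag}(e^{-\psi'},e^{\psi'})$. On this event,
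\[
\Delta_1(g'g)\ge\log\frac{\epsilon^2e^{\psi+\psi'}}{e^{|\psi-\psi'|}}=2\min(\psi,\psi')+2\log\epsilon .
\]
The minimum exceeds $s\ge1$ with probability $s^{-(p+1)}$, so $\Delta_1\notin L^{p+1}(\nu*\nu)$. Theorem~\ref{t.tails}\eqref{i.lower}, applied to $\nu*\nu$, shows that $\Theta_1\notin L^p(\mu)$.
\end{proof}

\section{The angles between individual Oseledets spaces}\label{s.pairs}

\subsection{From a degenerate splitting to a small angle}

We return to the action on $\R^d$. A splitting can be nearly degenerate although no two of its subspaces are close. We will show that, if the future is typical, the differences between the exponents later bring two of them close together. Let
\[
\Xi\coloneqq\max_{i\neq j}\big|\log\sin\angle(\E_i,\E_j)\big| .
\]

\begin{proposition}\label{p.pairs}
Suppose that $\Xi\in L^p(\mu)$, where $p>0$. Then there is an event $\mathcal R$ of positive probability, depending only on the future, such that $\Theta_i\one_{\mathcal R}\in L^p(\mu)$ for all $i$.
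\end{proposition}

\begin{proof}
The slow spaces depend only on the future. Let $H_i$ be the orthogonal complement of $\E_{>i}$ in $\E_{>i-1}$, where $\E_{>0}=\R^d$ and $\E_{>r}=0$. For $n\ge0$ and $v=\sum v_i$ with $v_i\in H_i$, put
\[
|v|_n\coloneqq\max_ie^{n\chi_i}\|v_i\| .
\]
We claim that, almost surely,
\begin{equation}\label{e.regular}
\sup_{v\ne0}\frac1n\left|\log\frac{\|G_nv\|}{|v|_n}\right|\to0\quad\text{as }n\to\infty .
\end{equation}
If the $v_i$ are replaced by the components $v_i'\in\E_i$ of $v$, this follows from the Oseledets theorem and the temperedness of the angles. Now $v_i$ is a linear function of $v'_1,\dots,v'_i$, and $v_i'$ is a linear function of $v_1,\dots,v_i$. Since the $\chi_i$ decrease, the replacement changes $|v|_n$ by a factor that is bounded, above and below, independently of $n\ge0$ and $v$. This proves the claim.

Let $\rho\coloneqq\min_i(\chi_i-\chi_{i+1})$, $K\coloneqq r^3$ and $\epsilon\coloneqq\rho/(8K)$. Let $\mathcal R$ be the event that the supremum in \eqref{e.regular} is at most $\epsilon$ for all $n\ge n_0$. It depends only on the future, and we fix $n_0\ge1$ so that $\mu(\mathcal R)>0$.

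Let $\Psi$ be the linear map that sends each $v\in H_i$ to the unique vector of $\E_i$ congruent to $v$ modulo $\E_{>i}$. Its blocks $\Psi_{ji}\colon H_i\to H_j$ satisfy $\Psi_{ii}=\mathrm{id}$, and $\Psi_{ji}=0$ for $j<i$. In particular, $\det\Psi=1$. The projection onto $\E_{\le i}$ along $\E_{>i}$ is conjugate by $\Psi$ to an orthogonal projection. Hence
\[
\Theta_i\le\log\big(\|\Psi\|\|\Psi^{-1}\|\big)\le d\log\|\Psi\|\le C(1+\tau),
\quad\text{where }\ \tau\coloneqq\max_{l<j}\frac{\log^+\|\Psi_{jl}\|}{\chi_l-\chi_j}.
\]
It suffices to prove that, for every integer $m\ge n_0$,
\begin{equation}\label{e.transport}
\mu\big(\mathcal R\cap[\tau>Km]\big)\le K\,\mu\big[\Xi\ge\rho m/4-\log2\big].
\end{equation}
Indeed, multiplying by $m^{p-1}$ and summing then gives $\tau\one_{\mathcal R}\in L^p(\mu)$.

Fix $\omega\in\mathcal R$ with $\tau(\omega)>Km$, and consider the functions
\[
a_{ji}(n)\coloneqq\log\|\Psi_{ji}\|+n(\chi_j-\chi_i)\in[-\infty,\infty).
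\]
Note that $a_{ii}=0$. If $j\ne l$ and both $a_{ji}$ and $a_{li}$ are finite, their difference is affine, with slope at least $\rho$ in absolute value. So $|a_{ji}(n)-a_{li}(n)|<\rho m/2$ for at most one $n\in\{m,2m,\dots,Km\}$. There are fewer than $K$ such triples $(i,j,l)$. We can therefore fix $n\in\{m,2m,\dots,Km\}$ such that, for each $i$, the finite numbers among $a_{1i}(n),\dots,a_{ri}(n)$ differ pairwise by at least $\rho m/2$.

Since $\tau>n$, some $a_{ji}(n)$ is positive. Let $i$ be the largest index for which $\max_ja_{ji}(n)>0$, and let $j$ attain this maximum. Then $j>i$. By the choice of $i$, we have $\max_la_{lj}(n)=a_{jj}(n)=0$. Consequently,
\begin{equation}\label{e.separated}
a_{li}(n)\le a_{ji}(n)-\rho m/2\quad\text{and}\quad a_{lj}(n)\le-\rho m/2\qquad\text{for all }l\ne j .
\end{equation}

Take a unit vector $z\in H_i$ with $\|\Psi_{ji}z\|=\|\Psi_{ji}\|$, and put
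\[
v\coloneqq\Psi z\in\E_i,\qquad v'\coloneqq\Psi(\Psi_{ji}z)\in\E_j .
\]
Then $|v|_n\ge e^{n\chi_j}\|\Psi_{ji}\|$. The $H_l$-component of $v-v'$ is $\Psi_{li}z-\Psi_{lj}\Psi_{ji}z$, which vanishes for $l=j$. For $l\ne j$, inequalities \eqref{e.separated} show that both $e^{n\chi_l}\|\Psi_{li}\|$ and $e^{n\chi_l}\|\Psi_{lj}\|\|\Psi_{ji}\|$ are at most $e^{-\rho m/2}|v|_n$. So $|v-v'|_n\le2e^{-\rho m/2}|v|_n$. Since $\omega\in\mathcal R$ and $n_0\le n\le Km$,
\[
\sin\angle\big(\E_i(\sigma^n\omega),\E_j(\sigma^n\omega)\big)\le\frac{\|G_n(v-v')\|}{\|G_nv\|}\le2e^{2\epsilon n-\rho m/2}\le2e^{-\rho m/4}.
\]
Thus $\Xi(\sigma^n\omega)\ge\rho m/4-\log2$ for one of $K$ prescribed values of $n$. As $\sigma$ preserves $\mu$, this proves \eqref{e.transport}.
\end{proof}

\subsection{Proof of the criterion}

Let $Q_i$ be the projection onto $\E_{\le i}$ along $\E_{>i}$. The projection onto $\bigoplus_{i\in I}\E_i$ along the other Oseledets spaces is a linear combination of $\mathrm{id},Q_1,\dots,Q_{r-1}$ with coefficients in $\{0,\pm1\}$. It follows that every Oseledets angle $\theta$ satisfies
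\begin{equation}\label{e.all}
|\log\sin\theta|\le\log r+\max_i\Theta_i .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We prove the version with $L^p$ and $L^{p+1}$, for any $p>0$ such that $\nu$ has a finite moment of order $(p+1)/2$. The theorem is the case $p=1$.

The implication \eqref{i.Delta}$\Rightarrow$\eqref{i.sums} follows from Theorem~\ref{t.tails}\eqref{i.upper} and \eqref{e.all}, and \eqref{i.sums}$\Rightarrow$\eqref{i.pairs} is trivial.

Assume \eqref{i.pairs}. Fix $i$, and consider the functions $h,h^*\le k_i\Theta_i$ of \eqref{e.three}. The event $\mathcal R$ of Proposition~\ref{p.pairs} is independent of $h$, so
\[
\mu(\mathcal R)\,\Ex\,h^p=\Ex[h^p\one_{\mathcal R}]<\infty .
\]
The sequence $(g_{-n-1}^{-1})_{n\in\Z}$ has the same Oseledets spaces in reverse order, with past and future exchanged. Proposition~\ref{p.pairs}, applied to it, provides an event that is independent of $h^*$, and we obtain $\Ex(h^*)^p<\infty$ in the same way. By Proposition~\ref{p.lower} and \eqref{e.dual}, both $J$ and $\check J$ belong to $L^{p+1}(\nu)$. Hence so does $\Delta_i$.
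\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.moments}]
Part \eqref{i.general} follows from Theorem~\ref{t.tails}\eqref{i.upper} with $p=q-1$, the bound $\Delta_i\le2dN$, and \eqref{e.all}.

For part \eqref{i.reductive}, recall Chevalley's theorem \cite{Chev}: in characteristic zero, tensor products of finite-dimensional completely reducible representations of a group are completely reducible. So $V_i$ and its dual are completely reducible. An invariant complement of $W_i\cap L_i$ in $W_i$ has the same top exponent as $V_i$, and hence equals $W_i$. Thus $W_i\cap L_i=0$ and $h=0$. Likewise $\check h=0$. Therefore $\Theta_i\le\kappa+O(1)$, and we conclude by Proposition~\ref{p.double} and \eqref{e.all}.
\end{proof}

\section{Flexibility of the splitting}\label{s.flexible}

We use two results of Bochi and Lessa \cite[Section~3]{BL}, which we state for the group $\mathsf G\coloneqq\GL_d(\R)$. Let $T$ be as in Theorem~\ref{t.flexible}, let $\zeta$ be a Borel probability measure on $\mathsf G$, and let $c\colon\mathsf G\times\mathsf G\to[0,\infty)$ be continuous, symmetric and zero on the diagonal.
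\begin{enumerate}[label={\upshape(\roman*)},ref=\roman*]
\item\label{i.average} There is a measurable $y\colon\Omega\to\mathsf G$ with distribution $\zeta$ such that $c(y,y\circ T)$ is integrable.
\item\label{i.budget} Suppose that the numbers $\inf_{A\times A'}c$ are bounded, as $A,A'$ range over the pairs of Borel sets of positive measure with $\zeta(A\cup A')=1$. Then $y$ can be chosen with $c(y,y\circ T)$ bounded.
\end{enumerate}
We apply them to a lift of $\eta$ to $\mathsf G$. In the bounded case, the lift has to be chosen along chains.

\begin{proof}[Proof of Theorem~\ref{t.flexible}]
Let $z_0\in\mathsf X$ be the coordinate splitting. The map $\pi\colon\mathsf G\to\mathsf X$, $g\mapsto gz_0$, is continuous, open and onto, and it has a Borel section. Let $\Lambda$ be the diagonal matrix that acts as $\chi_i$ on the $i$-th subspace of $z_0$.

Suppose that $\pi_*\zeta=\eta$ and that $y\colon\Omega\to\mathsf G$ has distribution $\zeta$. Choose $R$ with $\zeta[N\le R]>0$, let $\Omega_0\coloneqq[N\circ y\le R]$, and define
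\[
F(\omega)\coloneqq y(T\omega)\,\exp\!\Big(\frac{\one_{\Omega_0}(\omega)}{\mu(\Omega_0)}\Lambda\Big)\,y(\omega)^{-1}.
\]
Then
\begin{equation}\label{e.size}
N(F)\le N\big((y\circ T)y^{-1}\big)+C,
\end{equation}
where $C\coloneqq2R+\|\Lambda\|/\zeta[N\le R]$ does not depend on the choice of $y$. If $N(F)$ is integrable, every nonzero vector has a growth rate in each direction of time. We may compute these rates along the times of visits to $\Omega_0$. By the ergodic theorem, they both equal $\chi_i$ on the $i$-th subspace of $\pi(y(\omega))$. So $F$ has the prescribed exponents, and its Oseledets splitting $\pi\circ y$ has distribution $\eta$.

The first assertion follows from \eqref{e.size} and \eqref{i.average}, applied to any lift $\zeta$ and to $c(g,g')\coloneqq\phi(N(g'g^{-1})+C)-\phi(C)$.

Now suppose that $\supp\eta$ is coarsely connected, with constant $b$. By inserting chains in a dense sequence, we find a dense sequence $(z_n)_{n\ge1}$ in $\supp\eta$ with $z_{n+1}=q_nz_n$ and $N(q_n)\le b$. Choose $y_1\in\pi^{-1}(z_1)$ and set $y_{n+1}\coloneqq q_ny_n$, so that $\pi(y_n)=z_n$.

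The set $\mathsf B\coloneqq[N<1]$ is a symmetric, relatively compact, open neighborhood of the identity. The open sets $\mathsf Bz_n$ have positive measure and cover $\supp\eta$. So $\eta$ is the sum of the nonzero measures
\[
\eta_n\coloneqq\frac{2^{-n}\one_{\mathsf Bz_n}}{\sum_m2^{-m}\one_{\mathsf Bz_m}}\,\eta .
\]
Lift each $\eta_n$ to a measure $\zeta_n$ on the compact set $\overline{\mathsf B}y_n$, and let $\zeta\coloneqq\sum\zeta_n$.

Let $A$ and $A'$ have positive $\zeta$-measure and a union of full measure. Every $\overline{\mathsf B}y_n$ meets one of them, and each of them meets some $\overline{\mathsf B}y_n$. So there are $n,n'$ with $|n-n'|\le1$ such that $A$ meets $\overline{\mathsf B}y_n$ and $A'$ meets $\overline{\mathsf B}y_{n'}$. For $c(g,g')\coloneqq N(g'g^{-1})$, this gives $\inf_{A\times A'}c\le b+2$. By \eqref{i.budget} and \eqref{e.size}, we can choose $y$ so that $N(F)$ is bounded.

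Conversely, suppose that $N(F)\le b$ and that the splitting of $F$ has distribution $\eta$. By ergodicity, the splittings along almost every orbit form a dense subset of $\supp\eta$. Consecutive ones differ by a value of $F$, and every point of $\supp\eta$ is the image of one of them under an element of $\mathsf B$. So $\supp\eta$ is coarsely connected, with constant $\max(b,1)$.
\end{proof}

\section{Conclusions and comments}\label{s.comments}

For i.i.d.\ products, decomposition \eqref{e.three} separates two effects. The irreducible quotient turns a moment of order $q$ into a moment of order $2q$. The approach of $x$ to $W\cap L$, and its dual, cost one moment of $\Delta_i$. Under a first moment, only the second effect can destroy log-integrability. In this sense, the triangular example of \cite{BL} already exhibits the only obstruction, in any dimension.

Our criteria concern the whole splitting, or one pair of fast and slow spaces. We do not give a criterion for a single angle $\angle(\E_i,\E_j)$ when $r\ge3$, and it would have to take a different form. Consider
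\[
g=\begin{pmatrix}e^{-2}&e^{\psi}&e^{\psi'}\\0&e^{-1}&0\\0&0&1\end{pmatrix},
\]
where $\psi,\psi'\ge1$ are independent, with tails $t^{-\alpha}$ and $t^{-\alpha'}$ for some $\alpha,\alpha'>1$. Then $\E_2$ and $\E_1$ are spanned by $(X,1,0)^\top$ and $(X',0,1)^\top$, where $X,X'\ge1$ are independent. By Theorem~\ref{t.tails} in dimension $2$, the tails of $\log X$ and $\log X'$ are comparable to $t^{1-\alpha}$ and $t^{1-\alpha'}$. Since $\sin\angle(\E_1,\E_2)\asymp1/\min(X,X')$, this angle is log-integrable exactly when $\alpha+\alpha'>3$. Here two large factors occurring at distant times act together.

Another open problem is to characterize $\Theta_i\in L^p(\mu)$, for $p>1$, when the moment of order $(p+1)/2$ is infinite. The proof of Theorem~\ref{t.sharp} shows that the answer must account for cancellations between different factors.

\end{document}
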